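\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{properties}[thm]{Properties}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\res}{{\rm res}}

\begin{document}

\title[Wheel Hypersurfaces]{On the Middle Cohomology of Wheel Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch, Esnault and Kreimer proved that the complement of the graph
hypersurface of the wheel with $n$ spokes has middle cohomology
$\Q(-2n+3)$, spanned by the Feynman form. We give a short proof of both
assertions. It uses only smooth affine varieties, and a single chain of
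isomorphisms determines the group and its generator.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The wheels are the simplest infinite family of primitively divergent Feynman
graphs. The period of the wheel with $n\ge 3$ spokes is a rational multiple
of $\zeta(2n-3)$ (see \cite{BK}). It is an integral of the form
$\eta_n=\Omega_{2n-1}/\Psi_n^2$, whose poles lie along the graph hypersurface
$X_n:\Psi_n=0$ in $\P^{2n-1}$. Looking for the motive behind this number,
Bloch, Esnault and Kreimer \cite[Theorems 11.2 and 12.4]{BEK} showed that
\begin{gather}
H^{2n-1}(\P^{2n-1}\setminus X_n)\cong\Q(-2n+3),\label{main1}\\
H^{2n-1}_{DR}(\P^{2n-1}\setminus X_n)\ \text{ is spanned by }\ [\eta_n].
\label{main2}
\end{gather}

Their proof of \eqref{main1} passes through a series of singular projective
varieties, a double induction for bounds of weak Lefschetz type, and a
spectral sequence. A second argument, with cohomology with supports and mixed
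Hodge theory, gives \eqref{main2}. Doryn \cite{Do} extended their technique
to generalized zigzag graphs. Brown and Doryn \cite{BD} found a different
method, which applies to all denominator-reducible graphs but computes only
the graded piece of maximal weight. Since \eqref{main1} also says that no
lower weight occurs, it does not follow from their result.

In this note we obtain \eqref{main1} and \eqref{main2} together. The group in
question is carried by a smooth divisor $Y$ in the affine cone over
$\P^{2n-1}\setminus X_n$. This divisor is covered by two charts, which are
exchanged by a reflection of the wheel and have no cohomology in the degrees
that matter. So everything comes from their intersection. There the
off-diagonal entries of a certain tridiagonal matrix are all invertible, and
the cohomology is found by taking residues, one row at a time.

Section \ref{sec_coh} lists the general facts about cohomology that we use.
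Nothing else is assumed.

Section \ref{sec_tri} contains the residue computation. It adapts an
induction that Scroggin \cite{Sc} used for two-strand braid varieties, whose
cohomology had been computed by Lam and Speyer \cite{LS}.

Sections \ref{sec_ws} and \ref{sec_dr} prove \eqref{main1} and
\eqref{main2}. The divisor $Y$ and one of its two charts already occur in
\cite[Section 12]{BEK}.

Finally, section \ref{sec_rmk} says in more detail what is borrowed and what
is avoided, and notes that the proof works with integer coefficients.

\section{Cohomology}\label{sec_coh}

Varieties are defined over a field $K$. We write $H^*$ for any one of the
following: Betti cohomology with its rational mixed Hodge structure
($K\subset\C$); \'etale cohomology over $\overline K$ with coefficients
$\Q_\ell$ and its Galois action ($\ell\neq{\rm char}\,K$); algebraic de Rham
cohomology $H^*_{DR}$ (${\rm char}\,K=0$). In each case $\Q(0)$ denotes the
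cohomology of a point. The following facts are standard (see \cite{Ar},
\cite{De}, \cite{Gr}).

\begin{properties}\label{props}
Let $V$ be a smooth variety.

\noindent 1. (Artin vanishing.) If $V$ is affine, then $H^i(V)=0$ for
$i>\dim V$.

\noindent 2. The total space of a vector bundle on $V$ has the same
cohomology as $V$, and $H^i(V\times\G_m)=H^i(V)\oplus H^{i-1}(V)(-1)$. In de
Rham cohomology the second summand is $\frac{dt}{t}\wedge H^{i-1}_{DR}(V)$,
with $t$ the coordinate on $\G_m$.

\noindent 3. A smooth divisor $Z\subset V$ gives an exact Gysin sequence
$$\cdots\to H^{i-2}(Z)(-1)\xrightarrow{\gamma}H^i(V)\to H^i(V\setminus Z)
\xrightarrow{\res}H^{i-1}(Z)(-1)\to\cdots.$$
In de Rham cohomology it is the long exact sequence of
$$0\to\Omega^*_V\to\Omega^*_V(\log Z)\xrightarrow{\res}\Omega^{*-1}_Z\to0.$$
Thus $\gamma[\res\,\beta]=\pm[d\beta]$ if $\beta$ has a simple pole along $Z$
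and $d\beta$ is regular on $V$.

\noindent 4. An open cover $V=V'\cup V''$ gives a Mayer--Vietoris sequence,
with boundary map $\delta:H^{i-1}(V'\cap V'')\to H^i(V)$. If a form $\alpha$
on $V$ equals $d\theta'$ on $V'$ and $d\theta''$ on $V''$, then
$\delta[\theta''-\theta']=\pm[\alpha]$.
\end{properties}

By 1 and 2, for $V$ smooth and affine of dimension $d$ we have
\begin{equation}\label{top}
H^i(V\times\G_m\times\A^r)\cong
\begin{cases}H^d(V)(-1)& i=d+1\\ 0& i>d+1.\end{cases}
\end{equation}

\section{Tridiagonal Determinants}\label{sec_tri}

Let $D_k$ be the determinant of the symmetric tridiagonal matrix with
diagonal entries $B_1,\dotsc,B_k$ and off-diagonal entries
$A_1,\dotsc,A_{k-1}$. Thus
\begin{equation}\label{rec}
D_0=1,\qquad D_1=B_1,\qquad D_k=B_kD_{k-1}-A_{k-1}^2D_{k-2}.
\end{equation}
Define smooth affine varieties
\begin{equation}
V_k=\{D_k\neq0\}\subset\A^{2k-1},\qquad
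W_k=\{A_1\cdots A_kD_k\neq0\}\subset\A^{2k},
\end{equation}
where $\A^{2k}$ has the extra coordinate $A_k$. On $W_k$ we have the form
\begin{equation}
\tau_k=\frac{dA_1\wedge dB_1\wedge\cdots\wedge dA_k\wedge dB_k}
{A_1\cdots A_kD_k}.
\end{equation}

\begin{lem}\label{lem_tri}
For $k\ge0$ we have $H^{2k}(W_k)\cong\Q(-2k)$, and $[\tau_k]$ spans
$H^{2k}_{DR}(W_k)$.
\end{lem}
\begin{proof}
$W_0$ is a point and $\tau_0=1$. For $k\ge1$ write $W_k=G\setminus Z$, where
$G=\{A_1\cdots A_k\neq0\}\cong\G_m^k\times\A^k$ and $Z\subset G$ is defined
by $D_k=0$. If $D_k$ and $D_{k-1}$ both vanished at a point of $G$, then by
\eqref{rec} so would all the earlier $D_j$, including $D_0=1$. Hence
$D_{k-1}$ is invertible on $Z$, and we may solve $D_k=0$ for $B_k$. This
gives $Z\cong W_{k-1}\times\G_m$, with coordinate $A_k$ on $\G_m$.

Since $H^i(G)=0$ for $i>k$, the Gysin sequence and \eqref{top} give
$$H^{2k}(W_k)\xrightarrow[\cong]{\res}H^{2k-1}(Z)(-1)\cong
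H^{2k-2}(W_{k-1})(-2).$$
As $\partial D_k/\partial B_k=D_{k-1}$, we have
$\res\,\tau_k=\pm\frac{dA_k}{A_k}\wedge\tau_{k-1}$. Both assertions follow by
induction.
\end{proof}

\section{Wheel and Spokes}\label{sec_ws}

Let $n\ge3$. The wheel has a hub, rim vertices $i\in\Z/n$, spokes $s_i$ from
the hub to $i$, and rim edges $r_i$ from $i$ to $i+1$. Attach a variable
$T_e$ to each edge $e$. The graph polynomial $\Psi_n$ is the determinant of
the quadratic form $\sum_eT_e(e^\vee)^2$ on the first homology of the graph.
Take the triangles $s_i+r_i-s_{i+1}$ as a basis, and make the substitution
$A_i=-T_{s_{i+1}}$, $B_i=T_{s_i}+T_{r_i}+T_{s_{i+1}}$, which is invertible
over $\Z$. Then
\begin{equation}\label{matrix}
\Psi_n=\det\begin{pmatrix}
B_0&A_0&&&A_{n-1}\\
A_0&B_1&A_1&&\\
&A_1&B_2&\ddots&\\
&&\ddots&\ddots&A_{n-2}\\
A_{n-1}&&&A_{n-2}&B_{n-1}
\end{pmatrix}.
\end{equation}
Let $X_n\subset\P^{2n-1}$ be the hypersurface $\Psi_n=0$, and let
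$H^*(X_n)_{\rm prim}$ be the cokernel of restriction from $\P^{2n-1}$.

\begin{thm}[Bloch--Esnault--Kreimer]\label{thm1}
For $n\ge3$,
$$H^{2n-1}(\P^{2n-1}\setminus X_n)\cong\Q(-2n+3).$$
Dually, in Betti or \'etale cohomology and independently of $n$,
$$H^{2n-2}(X_n)_{\rm prim}\cong H^{2n-1}_c(\P^{2n-1}\setminus X_n)
\cong\Q(-2).$$
\end{thm}
\begin{proof}
Write $z=B_0$, $x=A_0$, $y=A_{n-1}$ for the entries in the first row of
\eqref{matrix}. Deleting the first row and column leaves a tridiagonal matrix
$N$ which does not involve $x,y,z$. Put $Q=\det N=D_{n-1}$, and let
$\left(\begin{smallmatrix}L&P\\P&R\end{smallmatrix}\right)$ be the four
corner entries of the adjugate of $N$:
\begin{equation}
L=\frac{\partial Q}{\partial B_1},\qquad
R=\frac{\partial Q}{\partial B_{n-1}}=D_{n-2},\qquad
P=(-1)^nA_1\cdots A_{n-2}.
\end{equation}
Expanding \eqref{matrix} along the first row and column gives
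\begin{equation}\label{expand}
\Psi_n=zQ-(Lx^2+2Pxy+Ry^2).
\end{equation}
The adjugate of a singular matrix has rank $\le1$, so $LR=P^2$ where $Q=0$.
Setting $u=Lx+Py$ and $v=Px+Ry$, we deduce
\begin{equation}\label{squares}
L\Psi_n=-u^2,\qquad R\Psi_n=-v^2,\qquad Ru=Pv\qquad\text{where }Q=0.
\end{equation}

Let $U=\{\Psi_n\neq0\}\subset\A^{2n}$, let $Y\subset U$ be the divisor $Q=0$,
and let $Y_L$, $Y_R$ be the open subsets of $Y$ where $L\neq0$, resp.\
$R\neq0$.

\begin{lem}\label{lem_charts}
$Y$ is smooth, $Y=Y_L\cup Y_R$, and
\begin{align}
U\setminus Y&\cong V_{n-1}\times\G_m\times\A^2,\label{c1}\\
Y_L\cong Y_R&\cong V_{n-2}\times\G_m\times\A^3,\label{c2}\\
Y_L\cap Y_R&\cong W_{n-2}\times\G_m\times\A^2.\label{c3}
\end{align}
In \eqref{c3} the coordinate on $\G_m$ is $v$.
\end{lem}
\begin{proof}[Proof of Lemma]
If $Q=L=R=0$ at a point, then $P=0$, and so $\Psi_n=0$ by \eqref{expand}.
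Hence $Y=Y_L\cup Y_R$. Since $L$ and $R$ are partial derivatives of $Q$, it
follows that $Y$ is smooth.

Where $Q\ne0$, we may use $\Psi_n$ as a coordinate in place of $z$. This
gives \eqref{c1}, with $\Psi_n$ on $\G_m$ and $x,y$ on $\A^2$.

Where $R\neq0$, we may solve $Q=0$ for $B_{n-1}$ by \eqref{rec}, and use $v$
as a coordinate in place of $y$. By \eqref{squares} the condition
$\Psi_n\neq0$ becomes $v\neq0$. This gives \eqref{c2} for $Y_R$, with $v$ on
$\G_m$ and $x,z,A_{n-2}$ on $\A^3$. Reversing the order of the rows and
columns of $N$ and exchanging $x$ with $y$ carries $Y_R$ to $Y_L$.

Finally, on $Y_R$ we have $L=P^2/R$. So $Y_L\cap Y_R$ is the part of $Y_R$
where $A_1\cdots A_{n-2}\neq0$, which is \eqref{c3}.
\end{proof}

We return to the theorem. The proof takes three steps.

\medskip\noindent Step 1. $U$ is the complement of the zero section in the
line bundle $\mathcal O(-1)$ on $\P^{2n-1}\setminus X_n$. The base is affine,
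so the total space has no cohomology in degrees $>2n-1$. The Gysin sequence
of the zero section gives
\begin{equation}\label{s1}
\res:H^{2n}(U)\xrightarrow{\cong}H^{2n-1}(\P^{2n-1}\setminus X_n)(-1).
\end{equation}

\noindent Step 2. As $\dim V_{n-1}=2n-3$, \eqref{c1} and \eqref{top} show
that $U\setminus Y$ has no cohomology in degrees $>2n-2$. The Gysin sequence
of $Y\subset U$ gives
\begin{equation}\label{s2}
\gamma:H^{2n-2}(Y)(-1)\xrightarrow{\cong}H^{2n}(U).
\end{equation}

\noindent Step 3. As $\dim V_{n-2}=2n-5$, \eqref{c2} and \eqref{top} show
that $Y_L$ and $Y_R$ have no cohomology in degrees $>2n-4$. The
Mayer--Vietoris sequence gives
\begin{equation}\label{s3}
\delta:H^{2n-3}(Y_L\cap Y_R)\xrightarrow{\cong}H^{2n-2}(Y).
\end{equation}

Combining the three steps with \eqref{c3}, \eqref{top} and Lemma
\ref{lem_tri}, we get
\begin{multline}\label{chain}
H^{2n-1}(\P^{2n-1}\setminus X_n)\cong H^{2n-3}(Y_L\cap Y_R)\\
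\cong H^{2n-4}(W_{n-2})(-1)\cong\Q(-2n+3).
\end{multline}
By Poincar\'e duality, $H^{2n-1}_c(\P^{2n-1}\setminus X_n)$ is
$\Q(2n-3)(-2n+1)=\Q(-2)$. Since $H^{2n-1}(\P^{2n-1})=0$, the exact sequence
of the pair $(\P^{2n-1},X_n)$ identifies this group with
$H^{2n-2}(X_n)_{\rm prim}$.
\end{proof}

\section{de Rham Class}\label{sec_dr}

Now let $K$ have characteristic $0$. For homogeneous coordinates
$t_1,\dotsc,t_{2n}$ put
\begin{equation}
\eta_n=\frac{\Omega_{2n-1}}{\Psi_n^2},\qquad
\Omega_{2n-1}=\sum_{i}(-1)^it_i\,dt_1\wedge\cdots\widehat{dt_i}\cdots
\wedge dt_{2n}.
\end{equation}
Up to sign, it does not matter whether the $t_i$ are the edge variables or
the $A_i$, $B_i$.

Let $\nu=dA_1\wedge dB_1\wedge\cdots\wedge dA_{n-2}\wedge dB_{n-2}\wedge
dB_{n-1}$ be the volume form on the space $\A^{2n-3}$ of matrices $N$. Let
$\rho$ be the residue of $\nu/Q$ on the smooth locus of
$\{Q=0\}\subset\A^{2n-3}$, pulled back to $Y$. Since $\rho$ comes from a form
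of top degree, it is closed, and its product with $dL$, $dP$ or $dR$ is zero.
So in differentiating a multiple of $\rho$ we may treat $L,P,R$ as constants.
From $\partial Q/\partial B_{n-1}=D_{n-2}$ we get
\begin{equation}\label{rho}
\rho/P=\pm\tau_{n-2}\qquad\text{on }Y_L\cap Y_R.
\end{equation}

\begin{thm}[Bloch--Esnault--Kreimer]\label{thm2}
For $n\ge3$, the class $[\eta_n]$ is a basis of the $K$-vector space
$H^{2n-1}_{DR}(\P^{2n-1}\setminus X_n)$.
\end{thm}
\begin{proof}
We follow $\eta_n$ through the three steps above.

\medskip\noindent Step 1. On $U$ put
$\omega=dz\wedge dx\wedge dy\wedge\nu/\Psi_n^2$. Where $t_i\neq0$ we have
$\omega=\pm\frac{dt_i}{t_i}\wedge\eta_n$, and $t_i$ is a fibre coordinate on
$\mathcal O(-1)$. So \eqref{s1} sends $[\omega]$ to $\pm[\eta_n]$.

\medskip\noindent Step 2. Consider the following form, with a simple pole
along $Y$, and its residue:
\begin{equation}
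\beta=-\frac{dx\wedge dy\wedge\nu}{Q\,\Psi_n},\qquad
\alpha=\res\,\beta=-\frac{dx\wedge dy\wedge\rho}{\Psi_n}.
\end{equation}
Since $\partial\Psi_n/\partial z=Q$, we have $d\beta=\omega$. So \eqref{s2}
sends $[\alpha]$ to $\pm[\omega]$.

\medskip\noindent Step 3. By \eqref{squares}, $u$ is a unit on $Y_L$ and $v$
is a unit on $Y_R$. Put $\theta_L=-dy\wedge\rho/u$ and
$\theta_R=dx\wedge\rho/v$. Again by \eqref{squares},
$$d\theta_L=\frac{L\,dx\wedge dy\wedge\rho}{u^2}=\alpha|_{Y_L},\qquad
d\theta_R=\frac{R\,dx\wedge dy\wedge\rho}{v^2}=\alpha|_{Y_R}.$$
So \eqref{s3} sends $[\theta_R-\theta_L]$ to $\pm[\alpha]$. Using $Ru=Pv$ and
\eqref{rho}, we find
\begin{equation}\label{diff}
\theta_R-\theta_L=\Big(\frac{dx}{v}+\frac{dy}{u}\Big)\wedge\rho
=\frac{P\,dx+R\,dy}{v}\wedge\frac{\rho}{P}
=\pm\frac{dv}{v}\wedge\tau_{n-2}.
\end{equation}

Thus in \eqref{chain} the class $[\eta_n]$ corresponds to
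$\pm[\tau_{n-2}]\in H^{2n-4}_{DR}(W_{n-2})$, which is a basis by Lemma
\ref{lem_tri}.
\end{proof}

\section{Remarks}\label{sec_rmk}

\subsection{Comparison with earlier arguments}
The coordinates \eqref{matrix}, the expansion \eqref{expand}, and the fact
that its quadratic part becomes a square along $Q=0$ come from
\cite[Section 11]{BEK}. Projective versions of \eqref{c1} and of the chart
$Y_L$ appear in the proof of \cite[Lemma 12.3]{BEK}, where they serve to show
that a map is injective, after the group has been computed by other means.
The primitives $\beta$ and $\theta_L$ are variants of forms used in the same
section.

What is added here is the second chart, which together with the first covers
$Y$, and the computation on the overlap. The cover has a closed counterpart
in \cite[Section 11]{BEK}, where Mayer--Vietoris is applied to
$\{Q=L=0\}$ and $\{Q=R=0\}$. These sets and their union $\{Q=P=0\}$ are in
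general reducible and singular, and their cohomology is the subject of
Theorem 11.9, Lemmas 11.10--11.13 and the spectral sequence of that paper. On
the open side, Lemma \ref{lem_tri} replaces all of this. Moreover, every map
we use is an isomorphism that is explicit on forms. So Theorem \ref{thm2}
needs no separate injectivity lemma, no supports in codimension two, and no
Hodge theory.

If the $A_i$ are set equal to $1$, then $D_k$ is a continuant and $\{D_k=0\}$
is a two-strand braid variety. The isomorphism
$\{D_k=0\}\cong\{D_{k-1}\neq0\}$ in that case is the basis of the induction
in \cite{Sc}, where the underlying description is attributed to Hughes and to
Chantraine, Ng and Sivek. Lemma \ref{lem_tri} is this induction in top
degree, keeping track of the $A_i$, the Tate twist and the generator.

\subsection{Integer coefficients}
Over $\C$, Properties \ref{props} hold for singular cohomology with
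coefficients in $\Z$, with the convention $\Z(-1)=(2\pi i)^{-1}\Z$. (For the
vanishing, see \cite{AF}.) The proof of \eqref{chain} used nothing else, so
$$H^{2n-1}(\P^{2n-1}\setminus X_n,\Z)\cong\Z(-2n+3).$$
The proofs of Theorem \ref{thm2} and Lemma \ref{lem_tri} show that the
complexification of this isomorphism sends $[\eta_n]$ to $\pm1$. Hence the
integrals of $\eta_n$ over closed integral cycles form exactly the group
$(2\pi i)^{2n-3}\Z$.

\end{document}
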